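# A short enumeration of cubic graphs on orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Kang, Moßhammer and Sprüssel found the asymptotic numbers of labelled cubic multigraphs, weighted multigraphs and simple graphs that embed in the orientable surface $\mathbb S_g$ of genus $g$. For $g\ge1$ they also showed that almost all of these have a single non-planar component. We give a short proof of these results, which treats the three classes together and lowers the relative error from $O(n^{-1/4})$ to $O(n^{-1/2})$. It rests on one substitution, valid for every cubic map of positive genus.

## 1. Introduction

The enumeration of maps began with Tutte's work on the sphere, which includes a count of planar triangulations [25]. Bender and Canfield [2] obtained asymptotic formulas for maps on any fixed surface, and Gao [13] did the same for triangular maps.

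Graphs are harder to count than maps, since one graph may have many embeddings. Labelled planar graphs were counted by Giménez and Noy [14], and graphs of fixed genus by Chapuy et al. [9] and by Bender and Gao [3].

For cubic graphs, the planar case was treated in [8, 22] and, with weights, in [17, 21]. Fang, Kang, Moßhammer and Sprüssel [10] extended these results to every orientable surface. The purpose of this paper is to reprove their theorems by a much shorter route.

### 1.1. Main results

We consider three classes of vertex-labelled cubic graphs, indexed by a parameter $\mu$:

- $\mu=1$: multigraphs;
- $\mu=0$: multigraphs weighted by the compensation factor of [16], that is, by $\frac12$ for each loop and each double edge and by $\frac16$ for each triple edge;
- $\mu=-1$: simple graphs.

Let $a_g(n)$ be the number, or total weight, of the members of the class that have $2n$ vertices and embed in $\mathbb S_g$. Put
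$$q(x)=1-2\mu x+\tfrac14\mu^2x^2 .$$

**Theorem 1.1.** *Let $\rho$ be the smallest positive root of $79^3x^2=54^2q(x)^3$, and let $\gamma=\rho^{-1/2}$. For each class and each $g\ge0$ there is a constant $d_g>0$ such that*
$$a_g(n)=\bigl(1+O(n^{-1/2})\bigr)\,d_g\,n^{5g/2-7/2}\gamma^{2n}(2n)!\,.$$

For $\mu=1,0,-1$ we get $\gamma\approx3.986$, $\gamma=79^{3/4}/54^{1/2}\approx3.606$ and $\gamma\approx3.133$, respectively. The first value agrees with the planar computation of Noy, Requilé and Rué [22]. It corrects the value $3.973$ printed in the 2016 preprint of [10].

The second result concerns the components of a typical graph.

**Theorem 1.2.** *Let $g\ge1$ and $\varepsilon>0$. Choose one of the graphs counted by $a_g(n)$ at random, uniformly if $\mu=\pm1$ and proportionally to its weight if $\mu=0$. With probability $1-O(n^{-5/2+\varepsilon})$, one component has genus exactly $g$ and all the others are planar.*

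In [10] this is stated with $O(n^{-2})$, and the sharper exponent is noted after the proof.

### 1.2. Proof techniques

The proof in [10], which we describe as it appears in the preprint, first refines Gao's counts of simple and loopless triangulations. It then relates five classes of triangulations by surgeries in order to count $3$-connected cubic maps. Finally it passes through $3$-connected, $2$-connected and connected graphs, with a separate estimate for small facewidth at each level.

We work with one class of maps instead, the *cores*. A core has no planar piece attached by at most two edges, but it need not be $3$-connected. This has three consequences.

1. Every cubic map of positive genus arises from a unique core by replacing edges with planar networks. Cores are therefore counted by a change of variable in the series of all cubic maps.
2. Every connected cubic graph of positive genus also arises from a core, and the representation is unique up to reflection when the core has large facewidth. This bounds the number of connected graphs from both sides in one step.
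3. Once punctures are allowed, cutting a core along a shortest non-contractible curve produces cores again. This gives the only estimate for small facewidth that we need.

Several ideas are borrowed. Cores obtained by collapsing contractible $2$-cycles appear for quadrangulations in [5, 9], and a related operation is used in [10]. On the torus, the duals of our cores are the essentially simple triangulations of [12]. The use of facewidth and coefficientwise bounds follows [9, 10], and cutting along short curves goes back at least to [4]. The planar networks are those of [8, 22]. The asymptotic number of unrestricted cubic maps is known [13, 7]. We derive the analytic form that we need by the method of [6].

Section 2 collects the classical results that we use and counts networks. Section 3 counts cores, and Section 4 deduces the theorems. The appendix derives a differential equation for unrestricted cubic maps.

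## 2. Preliminaries

Graphs may have loops and multiple edges. A cubic graph with $2n$ vertices and $3n$ edges has *size* $n$. Its *weight* $\omega$ is the product of a factor $1+\mu$ for each loop and each double edge, except that a triple edge contributes $6,1,0$ for $\mu=1,0,-1$. Constants may depend on $g$ and $\mu$.

The *genus* of a graph is the least $g$ for which it embeds in $\mathbb S_g$. A *map* of genus $g$ is a connected graph embedded in $\mathbb S_g$ so that all faces are open discs, taken up to orientation-preserving homeomorphism. Equivalently, it is a connected graph with a rotation system. Every embedding in $\mathbb S_g$ of a connected graph of genus $g$ is a map [27]. The genus of a graph is the sum of the genera of its components [1].

### 2.1. Generating functions and singularity analysis

Automorphisms act on half-edges. In every generating function the variable marks the size, and each isomorphism class is counted with the factor $1/|\mathrm{Aut}|$. Graphs, but not maps, also carry their weight $\omega$.

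The number of automorphisms of a cubic graph that fix all vertices equals its weight for $\mu=1$, and is the reciprocal of its compensation factor. Hence, in all three classes, $a_g(n)/(2n)!$ is the $n$th coefficient of the generating function of cubic graphs of genus at most $g$.

We write $\preceq$ for coefficientwise inequality. A series is *$\Delta$-analytic* at $\rho>0$ if it extends holomorphically to a domain
$$\{x:\ |x|<\rho',\ x\ne\rho,\ |\arg(x-\rho)|>\phi\},\qquad \rho'>\rho,\quad 0<\phi<\pi/2 .$$

**Theorem 2.1** ([11, Chapter VI]). *Let $X=1-x/\rho$ and $\alpha\in\mathbb R$. If $f$ is $\Delta$-analytic at $\rho$ and $f=O(X^{-\alpha})$ as $x\to\rho$, then $[x^n]f=O(n^{\alpha-1}\rho^{-n})$. If $\alpha\notin\mathbb Z_{\le0}$, then $[x^n]X^{-\alpha}=(1+O(1/n))\,n^{\alpha-1}\rho^{-n}/\Gamma(\alpha)$.*

Define series $u(w)$ and $T(w)$ without constant term by
$$w=u(1-u)^3,\qquad T=u(1-2u).$$
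By Tutte [25], $T(w)-w$ counts rooted $3$-connected simple cubic planar maps by size. Both $u$ and $T$ have non-negative coefficients and are $\Delta$-analytic at $\sigma=27/256$. With $W=1-w/\sigma$ they have convergent expansions in $W^{1/2}$ (see [22, Section 2]):
$$u=\tfrac14-\tfrac{\sqrt6}{8}W^{1/2}+\cdots,\qquad T=\tfrac18-\tfrac3{16}W+\tfrac{\sqrt6}{24}W^{3/2}+\cdots.\tag{1}$$
Moreover, $|u(w)|<\frac14$ for $|w|\le\sigma$, $w\neq\sigma$.

### 2.2. Maps with large facewidth

The *facewidth* of a map of positive genus is the least number of points in which a non-contractible simple closed curve meets the graph. In a cubic map, a curve through a vertex can be pushed off it so as to cross at most one edge instead. We therefore consider only curves that avoid the vertices and cross the edges transversally.

**Theorem 2.2** (Robertson and Vitray [23]; see also [19, 24]). *For every $g\ge1$ there is $k_g\ge3$ with the following property. If a simple $3$-connected graph underlies a map of genus $g$ and facewidth at least $k_g$, then the graph has genus $g$, and its only rotation systems of genus $g$ are the given one and its reverse.*

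We call a map of genus $g$ *wide* if its facewidth is at least $k_g$.

### 2.3. Networks

A *network* is a connected graph with two ordered vertices of degree one, the *poles*, and all other (*inner*) vertices of degree three, that can be drawn in a disc with the poles on the boundary. A *plane network* is a network together with such a drawing. The size is half the number of inner vertices, and automorphisms fix the poles. A single edge is the *trivial* network.

Let $A(x)$ count networks with their weights, let $\hat A(z)$ count plane networks, and put
$$H(x)=xA(x)^3 .$$

*Substituting* a network for an edge means deleting the edge and identifying its ends with the poles. This does not change the genus. If $B$ is a cubic graph of size $m$, then by orbit counting the structures consisting of $B$ and a network for each edge have generating function $H^m/|\mathrm{Aut}\,B|$. The same holds for maps and plane networks, with $z\hat A^3$ in place of $H$.

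**Lemma 2.3.** *(i) If $w=z\hat A(z)^3$ and $u=u(w)$, then*
$$\hat A=(1-u)\sqrt{1+8u},\qquad z=u(1+8u)^{-3/2}.$$
*(ii) We have $A(x)^2q(x)=p(H(x))$, where*
$$p(w)=(1+T/2)^2+w=1+2u-\tfrac{19}4u^2+2u^3 .$$

*Proof.* We treat both cases together, taking $\kappa=\frac12$ for networks and $\kappa=1$, $\mu=0$ for plane networks. Write $A(x)$ for either series, and put $w=xA^3$.

The bridges that separate the poles divide a network into a sequence of *prime* networks, so prime networks are counted by $1-1/A$. Let $b,b'$ be the neighbours of the poles in a prime network. By the standard planar decomposition ([8, Section 3], [22, Section 2]), exactly one of the following holds.

- (a) We have $b=b'$. Let $Q$ count these networks.
- (b) The vertices $b,b'$ are joined by two networks in parallel.
- (c) The network comes from a unique rooted $3$-connected simple cubic planar graph, by cutting the root edge $bb'$ in two and substituting networks for the other edges.

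Type (b) is counted by $\kappa x(A^2+\mu)$, because two trivial networks form a double edge. Type (c) is counted by $\kappa(T(w)-w)/A$, because a $3$-connected planar graph has exactly two planar rotation systems [26]. Adding the three types gives
$$1-Q-\kappa\mu x=\frac{1+\kappa T(w)}{A}.\tag{2}$$

In type (a), the third edge at $b$ leads to a pendant part, which in the plane case may lie on either side. Pendant parts are thus counted by $Q/(2\kappa\sqrt x)$. Beyond the first vertex of a pendant part lie either two pendant parts or a network with both poles at that vertex. Such a network creates a loop if it is trivial, and a double edge if it has type (a). The two parts, or the two poles, are ordered only in the plane case. Hence
$$Q=2\kappa^2x(A+\mu+\mu Q)+\tfrac12Q^2.\tag{3}$$

For plane networks, (3) reads $(1-Q)^2=1-4xA$. Then (2) gives
$$A^2=(1+T)^2+4w=(1-u)^2(1+8u),$$
which proves (i). For networks, (3) reads $(1-Q-\mu x/2)^2=q(x)-xA$, and (2) gives (ii). ∎

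## 3. Maps and their cores

A map of *type* $(g,j)$ is a cubic map of genus $g$ with $j$ numbered punctures in distinct faces. The position of a puncture within its face is immaterial. We always assume that $g\ge1$ or $(g,j)=(0,2)$.

**Definition 3.1.** A *patch* is a closed disc in the surface that contains a vertex, contains no puncture, and whose boundary crosses the graph at most twice. A map without patches is a *core*.

A patch never contains the whole graph. Otherwise the map would be planar and all faces but one would lie in the patch, so the patch would contain a puncture.

Let $M_{g,j}(z)$ count all maps of type $(g,j)$, and let $K_{g,j}(w)$ count the cores. We omit $j$ when it is zero, and write $M_0$ for the series of unpunctured planar cubic maps. Let $K_g^{\rm wide}$ count the wide cores of type $(g,0)$. This section proves the following.

**Proposition 3.2.** *For every $g\ge1$ there is $b_g>0$ such that $[w^n]K_g$ and $[w^n]K_g^{\rm wide}$ are both*
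$$\bigl(1+O(n^{-1/2})\bigr)\,b_g\,n^{5g/2-7/2}\sigma^{-n}.$$

### 3.1. Relations between maps and cores

**Lemma 3.3.** *For $g\ge1$, every map of type $(g,j)$ is obtained in exactly one way by substituting unpunctured plane networks for the edges of a core. With $w=z\hat A(z)^3$ we have*
$$M_{g,j}(z)=K_{g,j}(w)\quad(g\ge1),\qquad M_{0,2}(z)=K_{0,2}(w)+\log\hat A(z).$$

*Proof.* Suppose that a map $M$ has a patch $D$. Let $Y$ be a component of the part of the graph in $D$ that contains a vertex. Since $Y$ is not the whole graph, it meets $\partial D$.

If it does so twice, then $D$ contains exactly a non-trivial plane network. If it does so once, in an edge $e$, shrink $D$ until it meets the graph only in $Y$. Then stretch $D$ along $e$ until it just contains the other end of $e$. Again $D$ contains exactly a non-trivial plane network.

Replace this network by an arc and repeat. The faces remain discs, so we end with a core or, on the sphere only, with a circle that has no vertices and separates the punctures. Substituting a network for an edge of a network gives a network. Hence $M$ arises from this core or circle by a single substitution.

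For uniqueness, suppose that $M$ arises from a core $K$. Every inner vertex of a substituted network lies in a patch of $M$. No vertex of $K$ does. Indeed, choosing a path between the poles of each network draws a copy of $K$ inside $M$, and a patch of $M$ containing a vertex of $K$ would be a patch of this copy. Thus $M$ determines the vertices of $K$, and with them $K$ and the networks.

In a map arising from the circle, every vertex lies in a patch, so such a map does not arise from a core. The edges incident with both punctured faces divide it into a cyclic sequence of prime plane networks, which we orient with the first puncture on the left. These maps contribute $\sum_{i\ge1}(1-1/\hat A)^i/i=\log\hat A$. ∎

The punctures are needed only for the next lemma.

**Lemma 3.4.** *For $g\ge1$ put*
$$J_g=K_{g-1,2}+\sum_{0<h<g}K_{h,1}K_{g-h,1}.$$
*The cores of facewidth $k$ contribute at most $k^3[w^{n+k}]J_g$ to $[w^n]K_g$.*

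*Proof.* Let $K$ be such a core, of size $n$, and let $L$ be a non-contractible simple closed curve crossing it $k$ times. Cut along $L$ and close each hole with a once-punctured disc, called a *cap*. Add the boundaries of the caps to the graph. This creates $2k$ vertices of degree three, and all faces are discs. We obtain either one map of type $(g-1,2)$, or two maps of types $(h,1)$ and $(g-h,1)$ with $0<h<g$. The total size is $n+k$.

We claim that these maps are cores. Suppose that $D$ is a patch of one of them. Its boundary meets the graph, so it does not lie inside a cap. If $\partial D$ missed the caps, then so would $D$, because the caps are punctured. Then $D$ would be a patch of $K$.

Hence $\partial D$ crosses the boundary of one cap twice and meets the graph nowhere else. Let $\alpha$ be the arc of that boundary inside $D$, and let $\alpha'$ be the arc of $\partial D$ outside the cap. These two arcs bound a disc in the cut surface. As $D$ contains a vertex and the graph is connected, $\alpha$ contains a vertex, that is, a crossing of $L$ with $K$. Replacing $\alpha$ by $\alpha'$ turns $L$ into a homotopic simple closed curve with fewer than $k$ crossings. This contradiction proves the claim.

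The pieces can be glued back in at most $k$ ways. Each piece has at most $k$ automorphisms, since these fix a face of degree $k$. The bound follows. ∎

### 3.2. Counting cores

Write $\delta=z\,\frac{d}{dz}$. Let $r_g(z)$ count the maps of genus $g$ with two numbered leaves and all other vertices of degree three, where $z$ marks half the number of the latter.

A new leaf can be attached to either side of the midpoint of any edge. Conversely, a leaf can be removed in this way unless the map is a single edge or a loop with one pendant edge. A cubic map of size $n$ offers $6n$ sides for the first leaf and then $6n+4$ for the second. Therefore
$$z(6\delta+4)\,6\delta M_g=\begin{cases}r_g&\text{if }g\ge1,\\ r_0-1-4z&\text{if }g=0.\end{cases}\tag{4}$$

The following identity is proved in the appendix.

**Lemma 3.5.** *The series $r=\sum_{g\ge0}s^g r_g(z)$ satisfies*
$$r^2-8zr^3-1=s z^2\Bigl(2r\cdot(6\delta+6)(6\delta+2)r-\bigl((6\delta+2)r\bigr)^2\Bigr).\tag{5}$$

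We regard all series as functions of $u$ through $z=u(1+8u)^{-3/2}$, and put $U=1-4u$. Then
$$\delta=\frac{u(1+8u)}{U}\,\frac{d}{du},\qquad\text{so}\qquad \delta U^{-m}=3m\,U^{-m-2}(1+O(U)).\tag{6}$$
Let $\Omega=\mathbb C\setminus(-\infty,-\frac18]$ and $\Omega'=\Omega\setminus[\frac14,\infty)$.

**Lemma 3.6.** *Each $M_g$ is holomorphic on $\Omega'$. The functions $M_0$, $\delta M_0$ and $\delta^2M_0$ are also holomorphic at $U=0$. For $g\ge1$ there is $m_g>0$ such that, as $U\to0$,*
$$M_g=\begin{cases}-m_1\log U+\mathrm{const}+O(U)&\text{if }g=1,\\ m_gU^{5-5g}(1+O(U))&\text{if }g\ge2,\end{cases}$$
*and moreover $\delta M_g=O(U^{3-5g})$ and $\delta^2M_g=O(U^{1-5g})$.*

*Proof.* At $s=0$, equation (5) gives $r_0=\sqrt{1+8u}$, so $\delta r_0=4ur_0/U$.

We show by induction on $g\ge1$ that $r_g$ is meromorphic on $\Omega$, with its only pole at $U=0$, where its leading term is a positive multiple of $U^{1-5g}$. By (6) and the induction hypothesis, the leading terms of $\delta r_h$ and $\delta^2r_h$ are positive multiples of $U^{-1-5h}$ and $U^{-3-5h}$ for $0\le h<g$. The coefficient of $s^g$ in (5) reads
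$$\frac{2U}{r_0}\,r_g=(24zr_0-1)\sum_{0<h<g}r_hr_{g-h}+72z^2r_0\,\delta^2r_{g-1}+\cdots.$$
The omitted terms are monomials in $z$ and the $\delta^ir_h$ with $i\le2$ and $h<g$. Each has a pole of order at most $5g-3$. Since $24zr_0-1=1$ at $U=0$, the displayed terms on the right have poles of order $5g-2$ with positive leading coefficients. This completes the induction.

For $g\ge1$, equation (4) says that
$$36\,\delta y+24y=r_g/z,\qquad \delta M_g=y.$$
By (6), these are linear differential equations in $u$ with no singular point in $\Omega'\setminus\{0\}$. Their solutions therefore extend from a neighbourhood of $0$ to the star-shaped domain $\Omega'$.

Near $U=0$, the first equation is $\delta(z^{2/3}y)=z^{-1/3}r_g/36$. Integrating a Laurent series shows that $y$ is a positive multiple of $U^{3-5g}(1+O(U))$. A second integration gives the expansion of $M_g$, and the first equation itself bounds $\delta^2M_g=\delta y$.

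For $g=0$ the same equations hold with $r_0-1-4z$ in place of $r_g$. Solved for $dy/du$ and $dM_0/du$, they are then regular at $U=0$ as well. So $y$ and $M_0$ are holomorphic there, and by the first equation so is $\delta y$. ∎

*Proof of Proposition 3.2.* The function $u(w)$ maps a suitable $\Delta$-domain at $\sigma$ into $\Omega'$. Indeed, $u\le-\frac18$ would give $|w|>\frac18>\sigma$, and the ray $[\frac14,\infty)$ is avoided by (1) and the inequality following it. Also $U=\frac{\sqrt6}{2}W^{1/2}(1+O(W^{1/2}))$.

By Lemmas 2.3(i) and 3.3, $K_g(w)$ is $M_g$ evaluated at $u=u(w)$. The formula for $[w^n]K_g$ now follows from Lemma 3.6 and Theorem 2.1.

A cubic map of genus $h$ and size $n$ has $n+2-2h$ faces. Thus
$$M_{h,1}=(\delta+2-2h)M_h,\qquad M_{h,2}=(\delta+1-2h)M_{h,1}.$$
By Lemmas 3.3 and 3.6, for $h\ge1$ we have
$$K_{h,1}=O(U^{3-5h}),\qquad K_{h,2}=O(U^{1-5h}),\qquad K_{0,2}=\mathrm{const}+O(U),$$
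and all these series are $\Delta$-analytic at $\sigma$. Hence $J_g=\mathrm{const}+O(U^{6-5g})$, and $[w^n]J_g=O(n^{5g/2-4}\sigma^{-n})$. Summing the bound of Lemma 3.4 over $k<k_g$ gives the same estimate for $[w^n](K_g-K_g^{\rm wide})$. ∎

## 4. Cubic graphs

Let $C_g(x)$ be the generating function of connected cubic graphs of genus exactly $g$.

### 4.1. From maps to graphs

**Proposition 4.1.** *For every $g\ge1$,*
$$\tfrac12K_g^{\rm wide}(H(x))\ \preceq\ C_g(x)\ \preceq\ \tfrac12K_g(H(x)).$$

*Proof.* For a connected cubic graph $B$ of size $m$, let $e(B)$ be the number of its rotation systems that give a core of genus $g$. By orbit counting, $B$ contributes $e(B)H^m/|\mathrm{Aut}\,B|$ to $K_g(H)$. Reversing all rotations shows that $e(B)$ is even.

*Upper bound.* Let $G$ be a connected cubic graph of genus $g$. Embed it in $\mathbb S_g$, and redraw the loops and double edges so that each of them bounds a face. The result is a map. By Lemma 3.3, $G$ is obtained by substituting networks into a graph $B$ with $e(B)\ge2$.

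A small neighbourhood of a face bounded by a loop or a double edge is a patch. So no loop or double edge of $G$ meets a vertex of $B$, and $\omega(G)$ is the product of the weights of the networks. The automorphisms of this decomposition form a subgroup of $\mathrm{Aut}\,G$. It therefore contributes at least $\omega(G)/|\mathrm{Aut}\,G|$ to the relevant coefficient of $\frac12K_g(H)$.

*Lower bound.* Let $B$ be the graph of a wide core. The dual of an edge cut contains a cycle. An edge cut of size at most two would thus give a simple closed curve that crosses one or two edges, once each. Since $k_g\ge3$, this curve would bound a disc, and that disc would be a patch. Hence $B$ is $3$-edge-connected. It is not the triple edge, whose only map of positive genus has one face and facewidth one. Being cubic, $B$ is therefore simple and $3$-connected.

By Theorem 2.2, $B$ has genus $g$ and $e(B)=2$. So $\frac12K_g^{\rm wide}(H)$ counts such graphs $B$ with a network on each edge. The graph $G$ obtained by substitution is connected and has genus $g$. As $B$ is simple, $\omega(G)$ is the product of the weights of the networks.

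It remains to show that $G$ determines $V(B)$. The decomposition is then unique and is preserved by all automorphisms of $G$.

Suppose that $G$ also arises in this way from $B'$. Any two vertices of $B'$ are joined by three edge-disjoint paths in $G$, whereas the inner vertices of a network are cut off by two edges. So if one vertex of $B'$ were an inner vertex of a network $N$ substituted into $B$, then all of them would be. In a subdivision of $B'$ contained in $G$, at most one subdivided edge could then leave the inner vertices of $N$. But $N$ stays planar when its poles are joined, so $B'$ would be planar, a contradiction. Thus $V(B')\subseteq V(B)$, and equality holds by symmetry. ∎

### 4.2. Asymptotics

From now on $\rho$ is as in Theorem 1.1 and $X=1-x/\rho$.

**Lemma 4.2.** *The series $H$ is $\Delta$-analytic at $\rho$, and $|H(x)|<\sigma$ for $|x|\le\rho$, $x\ne\rho$. Near $\rho$ there is a convergent expansion in $X^{1/2}$,*
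$$1-H(x)/\sigma=\eta X+\eta'X^{3/2}+\cdots,\qquad \eta>0,\quad\eta'\ne0.\tag{7}$$

*Proof.* Lemma 2.3(ii) gives $\Phi(H(x))=\psi(x)$, where $\Phi(w)=wp(w)^{-3/2}$ and $\psi(x)=xq(x)^{-3/2}$. Direct differentiation yields
$$\Phi'(w)=p^{-5/2}\bigl(1-u+\tfrac12u^2-\tfrac14u^3\bigr),\qquad \psi'(x)=q^{-5/2}\bigl(1+\mu x-\tfrac12\mu^2x^2\bigr).$$

For $|w|\le\sigma$ we have $|u|\le\frac14$ and $|p-1|\le p(\sigma)-1=\frac{15}{64}$. So $\Phi'$ has no zero there, and $\Phi$ increases on $[0,\sigma]$ to $\Phi(\sigma)=54/79^{3/2}$. The function $\psi$ is holomorphic for $|x|\le\frac18$, and it increases on $[0,\frac18]$ to a value larger than $\Phi(\sigma)$. Hence $\rho<\frac18$ and $\psi(\rho)=\Phi(\sigma)$.

It follows that $H=\Phi^{-1}\circ\psi$ is analytic along $[0,\rho)$. Its coefficients are non-negative, so by Pringsheim's theorem it converges for $|x|<\rho$, and $H(\rho)=\sigma$. The networks obtained from the tetrahedron and the prism make the coefficients of $x^3$ and $x^4$ in $H$ positive. Thus $|H(x)|<\sigma$ at every other point of the closed disc, and the inverse function theorem continues $H$ across these points.

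Finally, by (1), $\Phi(\sigma)-\Phi(w)=cW+c'W^{3/2}+\cdots$ with $c>0$ and $c'\ne0$. Equate this to $\psi(\rho)-\psi(x)$, take square roots and invert. This gives (7), and with it the continuation near $\rho$. ∎

**Proposition 4.3.** *For every $g\ge0$ there is $c_g>0$ such that*
$$[x^n]C_g=\bigl(1+O(n^{-1/2})\bigr)\,c_g\,n^{5g/2-7/2}\rho^{-n}.$$
*Moreover, $C_0$ is $\Delta$-analytic at $\rho$, and is the sum of a polynomial, a non-zero multiple of $X^{5/2}$, and $O(X^3)$.*

*Proof.* Suppose first that $g\ge1$. Define
$$E_{-1}(w)=-\log W,\qquad E_\alpha(w)=\Gamma(\alpha+1)\bigl(W^{-\alpha-1}-1\bigr)\quad(\alpha>-2,\ \alpha\ne-1).$$
For $n\ge1$, the coefficient $[w^n]E_\alpha$ is positive and equals $(1+O(1/n))\,n^\alpha\sigma^{-n}$. By Lemma 4.2, $1-H/\sigma$ has no zero in a suitable $\Delta$-domain. So (7) and Theorem 2.1 give
$$[x^n]E_\alpha(H)=\bigl(1+O(n^{-1/2})\bigr)\,\eta^{-\alpha-1}n^\alpha\rho^{-n}.$$

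Put $\beta=5g/2-7/2\ge-1$. By Proposition 3.2, both $K_g$ and $K_g^{\rm wide}$ lie coefficientwise between the two series $b_gE_\beta\pm cE_{\beta-1/2}$ for some constant $c$. Substituting $H$ preserves these inequalities. Proposition 4.1 then gives the result, with $c_g=\frac12b_g\eta^{-\beta-1}$.

Now let $g=0$. The series $6xC_0'$ counts connected planar cubic graphs with an oriented root edge. Cutting this edge leaves a non-trivial network or two pendant parts. The weight changes only if the root is a loop or belongs to a multiple edge. A loop leaves a network of type (a). A double edge leaves either two networks of type (a) in series, or a network of type (b) with exactly one trivial branch. Hence
$$6xC_0'=A-1+Q^2/x+\mu\bigl(Q+Q^2+x(A-1)\bigr)+\mathrm{const}\cdot x,$$
where the last term corrects the weight of the triple edge.

By (1), (2) and Lemma 4.2, the series $A=\sqrt{p(H)/q}$ and $Q$ are $\Delta$-analytic at $\rho$. They have expansions in powers of $X^{1/2}$ in which $X^{1/2}$ itself does not occur. The same is therefore true of $6xC_0'$.

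By (7), the term $X^{3/2}$ does occur in $A=(H/x)^{1/3}$. Substituting a network for the edge opposite the root of a tetrahedron shows that $6xC_0'\succeq\frac12x^2A$. By Theorem 2.1, $X^{3/2}$ must then occur in $6xC_0'$ too. Integration and Theorem 2.1 finish the proof. ∎

### 4.3. Proofs of Theorems 1.1 and 1.2

Planar cubic graphs are counted by $G_0=\exp C_0$. This series has an expansion of the same form as $C_0$, which proves Theorem 1.1 for $g=0$. In particular, $\pi_i:=\rho^i[x^i]G_0=O(i^{-7/2})$.

Let $g\ge1$ and $\beta=5g/2-7/2$. Since genus is additive over components,
$$\sum_n\frac{a_g(n)}{(2n)!}x^n=G_0\sum_{k=0}^g\frac1{k!}\sum_{\substack{g_1,\dots,g_k\ge1\\ g_1+\dots+g_k\le g}}C_{g_1}\cdots C_{g_k}.\tag{8}$$

The term $G_0C_g$ counts the graphs described in Theorem 1.2. Write
$$\rho^n[x^n]G_0C_g=\sum_i\pi_i\,\rho^{n-i}[x^{n-i}]C_g .$$
The indices $i>n/2$ contribute $O(n^{\beta-5/2}\log n)$. For $i\le n/2$, the summand is $\pi_ic_gn^\beta\bigl(1+O(n^{-1/2}+i/n)\bigr)$. Since $\sum i\pi_i$ converges,
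$$[x^n]G_0C_g=\bigl(1+O(n^{-1/2})\bigr)\,G_0(\rho)\,c_g\,n^\beta\rho^{-n}.\tag{9}$$

Consider any other term of (8) with $k\ge1$, and put $h=g_1+\dots+g_k$. Then $h-k\le g-2$. For $\alpha,\alpha'>0$, the convolution of sequences of orders $n^{\alpha-1}$ and $n^{\alpha'-1}$ is $O(n^{\alpha+\alpha'-1})$. Applying this with the exponents $5(g_i-1)/2+\varepsilon/k$ gives
$$\rho^n[x^n]C_{g_1}\cdots C_{g_k}=O\bigl(n^{5(h-k)/2-1+\varepsilon}\bigr)=O\bigl(n^{\beta-5/2+\varepsilon}\bigr).$$
Splitting the sum at $n/2$ as above shows that multiplication by $G_0$ preserves this bound. The term $k=0$, which is $G_0$ itself, satisfies it as well.

Thus the remaining terms of (8) together are smaller than (9) by a factor $O(n^{-5/2+\varepsilon})$. This proves Theorem 1.2, and also Theorem 1.1 with $d_g=G_0(\rho)c_g$. ∎

## Appendix A. Proof of Lemma 3.5

The computation is classical; compare [6], [20, Section 6] and [7]. Its result is closely related to the recurrence of Goulden and Jackson [15].

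Let $F$ count the maps of all genera whose vertices have degree one or three. Here $a$ marks leaves, $t$ marks vertices of degree three, and $N$ marks faces. Primes denote $\partial/\partial a$. We first show that $R=F''$ satisfies
$$(1-4at)R^2-8t^2R^3-N^2=t^2\bigl(2RR''-R'^2\bigr).\tag{10}$$
The coefficients are polynomials in $N$, so we may take $N$ to be a positive integer.

For a polynomial $f(\xi)$ put
$$\langle f\rangle=\int_{\mathbb R}f(\xi)\,e^{a\xi+t\xi^3/3}\,e^{-\xi^2/2}\,d\xi\ \in\ \mathbb R[[a,t]],$$
where the first exponential is expanded and integrated term by term. Wick's formula for Gaussian Hermitian matrices, written in terms of eigenvalues, states that
$$F=\log\frac{Z_N(a,t)}{Z_N(0,0)},\qquad Z_N=\det\bigl(\langle\xi^{i+j}\rangle\bigr)_{0\le i,j<N};$$
see [6] or [18, Chapter 3].

These determinants are invertible power series, so $\langle\cdot\rangle$ has monic orthogonal polynomials $P_j$. With $h_j=\langle P_j^2\rangle$ we have $Z_N=h_0\cdots h_{N-1}$ and
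$$\xi P_j=P_{j+1}+S_jP_j+R_jP_{j-1},\qquad R_j=h_j/h_{j-1},\quad R_0=0.$$

Differentiating the orthogonality relations with respect to $a$ gives $h_j'=S_jh_j$ and $P_j'=-R_jP_{j-1}$. The coefficient of $\xi^{j-1}$ in $P_j$ is $-(S_0+\dots+S_{j-1})$, so $(S_0+\dots+S_{j-1})'=R_j$. Consequently
$$R=R_N,\qquad R'/R=S_N-S_{N-1},\qquad (R'/R)'=R_{N+1}-2R+R_{N-1}.$$

Integration by parts gives $\langle df/d\xi\rangle=\langle(\xi-a-t\xi^2)f\rangle$. For $f=P_j^2$ and $f=P_NP_{N-1}$ this reads
$$S_j-a=t(S_j^2+R_j+R_{j+1}),\qquad N=R\,\bigl(1-t(S_N+S_{N-1})\bigr).$$
In terms of $Y_j=1-2tS_j$ we thus have
$$Y_j^2=1-4at-4t^2(R_j+R_{j+1}),\qquad Y_N+Y_{N-1}=\frac{2N}R,\qquad Y_N-Y_{N-1}=-\frac{2tR'}R .$$
Computing $\frac12(Y_N^2+Y_{N-1}^2)$ in two ways gives
$$\frac{N^2+t^2R'^2}{R^2}=1-4at-8t^2R-2t^2(R'/R)',$$
which is (10).

Now set $a=0$, $z=t^2N$ and $s=N^{-2}$. A map counted by $[z^n]r_g$ has $n+1-2g$ faces, so $R=Nr$. It offers $6n+2$ sides for a third leaf and then $6n+6$ for a fourth. Hence
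$$R'=tN(6\delta+2)r,\qquad R''=t^2N(6\delta+6)(6\delta+2)r .$$
Substituting into (10) and dividing by $N^2$ gives (5). ∎
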